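\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}

\title{Accuracy and lifetime of the record in a\\ bath-and-pointer model of quantum measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a finite-level system whose observable $\Lambda$ is coupled with strength $g$ to a bosonic bath and to multimode bosonic pointers. The system Hamiltonian is arbitrary and is kept to all orders. For Ohmic and super-Ohmic modes at any temperature, and $\Lambda$ without a zero eigenvalue, we prove that at large $g$ the device measures $\Lambda$ and keeps the outcome for a time at least $\exp(cg^2)$. The leading errors are calculated exactly and are constant over this interval. The Born probabilities acquire a correction of order $1/g$, equivalent to a rotation of the measured basis. An eigenstate of $\Lambda$ is changed with probability proportional to $g^{-3/2}$. Exponentially many successive readings all agree, except with probability $O(g^{-17/8})$. Earlier rigorous work on this limit treated fixed or vanishing times and gave no rate of convergence.
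\end{abstract}

\section{INTRODUCTION}

A measuring device has to produce a record and then keep it. Privman and Mozyrsky\cite{1,2} gave a solvable model of the first task. An observable $\Lambda$ of a small system is coupled strongly to two families of oscillators. One family, the bath, removes the coherence between eigenstates of $\Lambda$. The other, the pointer, is displaced in proportion to the eigenvalue. Their solution requires the system Hamiltonian $S$ to be dropped, unless it commutes with $\Lambda$. The measurement must therefore end before $S$ has had time to act.

Commuting models of this kind have since been used to show that many parts of an environment can hold the same record.\cite{3,4,5} Gu\cite{5} also allows noncommuting terms, with an error bounded by the time integral of their norm, which is again a short-time estimate. Longer times call for the quantum Zeno effect. The standard strong-coupling bounds\cite{6} rely on spectral gaps of the dominant term in the Hamiltonian. Here that term contains a field operator, and its spectrum is the whole real line.

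The closest result is due to Marcantoni and Merkli.\cite{7} For a Gaussian reservoir and arbitrary $S$, they proved that at each fixed $t>0$ and infinite coupling the system undergoes a nonselective measurement of $\Lambda$, followed by evolution under the block-diagonal part of $S$. They later resolved the initial decoherence,\cite{8} in the limit where the coupling $g$ diverges with $gt$ fixed. Neither limit theorem gives an error at finite $g$ or covers times that grow with $g$. Long times have been treated rigorously in the spin-boson model when the coupling is fixed first and the tunneling is then taken small enough.\cite{9} Golden-rule theories\cite{10,11,12} give transition rates at strong coupling, but do not control the higher orders in $S$.

In this work $S$ is arbitrary and fixed, and $g$ is large but finite. We prove that the record survives at least until a time $\exp(cg^2)$, with the interaction left on. We also find the leading errors of the measurement, with their coefficients, uniformly up to that time. These results are Eqs.~(39)--(43). To our knowledge, both the lifetime bound and the error laws are new. We use the usual quantum rules for reading a pointer and make no claim about wavefunction collapse.

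The mechanism involves three time scales. Decoherence takes a time of order $1/g$. Transitions caused by $S$ continue until a time of order $g^{-1/2}$, when the displaced modes detune them. The detuning then grows to order $g^2$ and protects the outcome adiabatically. The difficulty is that an unbounded field can always fluctuate enough to cancel the detuning. We must show that such fluctuations remain exponentially rare for an exponentially long time, although the system keeps acting on the field.

Several of our tools are borrowed. The first-order transition amplitude is that of the nonequilibrium golden rule.\cite{11} Estimating a propagator through the time integral of its generator follows Burgarth et al.\cite{6} Iteration to an optimal order, with Cauchy estimates, is the method of Neishtadt\cite{13} and of exponential adiabatic theorems.\cite{14} Occupation cutoffs are common in the theory of quantum simulation.\cite{15,16} The step we add is a bound on local occupation numbers that does not grow with time. It makes the cutoff and the adiabatic iteration consistent with each other.

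Section 2 defines the model. In Section 3 we follow the formation of the record by an expansion in coherent states. Section 4 proves that each term of this expansion is stable for an exponentially long time. The last section derives the statistics of the pointer readings and discusses the limits of the results.

\section{THE MODEL}

With $\hbar=1$, the Hamiltonian is
\begin{equation}
H=S+\sum_{\alpha,k}\omega_{\alpha k}a^\dagger_{\alpha k}a_{\alpha k}
+g\Lambda\sum_\alpha X_\alpha ,\qquad
X_\alpha=\sum_k f_{\alpha k}\,(a_{\alpha k}+a^\dagger_{\alpha k}) .\tag{1}
\end{equation}
The index $\alpha$ runs over the bath $B$ and finitely many pointers. We work in the continuum limit, with spectral densities $J_\alpha(\omega)=\sum_k f_{\alpha k}^2\,\delta(\omega-\omega_{\alpha k})$. Fixed ratios between the bath and pointer couplings are absorbed in the $J_\alpha$.

The operators $S$ and $\Lambda$ are Hermitian matrices. In terms of the spectral projections of $\Lambda$, we write
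\begin{equation}
\Lambda=\sum_\lambda\lambda\,\Pi_\lambda ,\qquad
S_0=\sum_\lambda\Pi_\lambda S\,\Pi_\lambda ,\qquad V=S-S_0 .\tag{2}
\end{equation}
Degeneracy is allowed, and $\delta$ denotes the smallest distance between distinct eigenvalues. We assume that \emph{zero is not an eigenvalue of} $\Lambda$, so that every outcome displaces the modes. This can always be arranged by adding a constant to $\Lambda$, that is, by applying a static force to the modes. Section 5 shows that the assumption cannot be dropped.

Initially the system has a density matrix $\rho$, and the families of modes are independent and thermal, with inverse temperatures $0<\beta_\alpha\le\infty$. We use the standard representation\cite{17,18} of this thermal state as a Fock vacuum $|0\rangle$. Put
\begin{equation}
I_\alpha(\omega)=\frac{J_\alpha(|\omega|)}{|1-e^{-\beta_\alpha\omega}|},\qquad
h_\alpha(x)=\int_{-\infty}^{\infty}\frac{d\omega}{\sqrt{2\pi}}\,
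\sqrt{I_\alpha(\omega)}\,e^{-i\omega x}.\tag{3}
\end{equation}
With $[a_\alpha(x),a^\dagger_{\alpha'}(x')]=\delta_{\alpha\alpha'}\delta(x-x')$, the freely evolving fields are
\begin{equation}
X_\alpha(t)=\int dx\,\big[\,\bar h_\alpha(x-t)\,a_\alpha(x)
+h_\alpha(x-t)\,a^\dagger_\alpha(x)\big],\tag{4}
\end{equation}
where $\bar h(z)=h(z^*)^*$. They are Gaussian and have the thermal two-point functions. For their sum $X$,
\begin{equation}
{\cal C}(t-s)=\langle0|X(t)X(s)|0\rangle
=\sum_\alpha\int d\omega\,I_\alpha(\omega)\,e^{-i\omega(t-s)} .\tag{5}
\end{equation}

We require that, for some $r_0>0$, each $h_\alpha$ be analytic in the strip $|{\rm Im}\,z|<r_0$, with
\begin{equation}
0<\int_0^\infty\frac{d\omega}{\omega}\,J_\alpha(\omega)\,e^{r_0\omega}<\infty ,\qquad
\sup_{|y|<r_0}\int dx\,|h_\alpha(x+iy)|<\infty .\tag{6}
\end{equation}
These conditions hold for the densities used by Privman and Mozyrsky,
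\begin{equation}
J_\alpha(\omega)=\Omega_\alpha\,\omega^n e^{-\omega/\omega_D},\tag{7}
\end{equation}
for all $n\ge1$ at any temperature, and for all $n>0$ at zero temperature. To see this, take $r_0=1/(4\omega_D)$. The first condition is immediate. The function $h_\alpha(x+iy)$ is the Fourier transform of $e^{\omega y}\sqrt{I_\alpha}$, which is absolutely continuous and decays exponentially together with its derivative. Near $\omega=0$ the derivative is $O(|\omega|^{a-1})$ for some $a>0$. Function and derivative are therefore bounded in $L^p$ for some $1<p\le2$, uniformly in $y$. By the Hausdorff--Young inequality, $(1+|x|)h_\alpha(x+iy)$ is bounded in $L^{p/(p-1)}$. Since $(1+|x|)^{-1}\in L^p$, H\"older's inequality gives (6).

The response of the modes is described by
\begin{equation}
m_\alpha(t)=\int_0^\infty d\omega\,J_\alpha(\omega)\,\frac{1-\cos\omega t}{\omega},\qquad
\sigma^2={\cal C}(0),\qquad
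\kappa=\sum_\alpha\int_0^\infty d\omega\,\omega J_\alpha(\omega),\tag{8}
\end{equation}
and by $m=\sum_\alpha m_\alpha$. In particular, $[X_\alpha(t),X_\alpha(s)]=-2i\dot m_\alpha(t-s)$.

We fix a time $t_0>0$, which may be arbitrarily short, and take $g$ sufficiently large. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may depend on $S,\Lambda,J_\alpha,\beta_\alpha$ and $t_0$. They do not depend on $g$, on the running time or on the initial state of the system.

By (6), $m_\alpha$ is bounded and analytic in the strip. It is positive for $t>0$ and has a positive limit at infinity, by the Riemann--Lebesgue lemma. Hence, for $t\ge0$,
\begin{equation}
\begin{gathered}
m_\alpha(t)\ge c\min(t^2,1),\qquad |\dot m_\alpha(t)|\le C\min(t,1),\qquad
|\ddot m_\alpha(t)|\le C,\\
m(t)=\tfrac12\kappa t^2+O(t^4).
\end{gathered}\tag{9}
\end{equation}

By linearity it suffices to treat a pure, normalized initial state $\psi$. In the interaction picture of the modes, we have to solve
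\begin{equation}
i\dot\Psi=[S+g\Lambda X(t)]\,\Psi ,\qquad \Psi(0)=\psi\otimes|0\rangle .\tag{10}
\end{equation}
For $V=0$ the propagator is $U_0(t)=e^{-iS_0t}\sum_\lambda\Pi_\lambda U_\lambda(t)$, where
\begin{equation}
U_\lambda(t)=\exp\Big[-ig\lambda\int_0^tX(s)\,ds+ig^2\lambda^2\int_0^tm(s)\,ds\Big]\tag{11}
\end{equation}
obeys $i\dot U_\lambda=g\lambda XU_\lambda$. The full propagator is $U_0(t)W(t,0)$. Here $W(t,t')$ is the unitary propagator of the bounded, strongly continuous generator
\begin{equation}
\begin{gathered}
V(t)=U_0^\dagger(t)VU_0(t)=\sum_{\mu\ne\lambda}V_{\mu\lambda}(t)\otimes R_{\mu\lambda}(t),\\
V_{\mu\lambda}(t)=e^{iS_0t}\,\Pi_\mu S\,\Pi_\lambda\,e^{-iS_0t},\qquad
R_{\mu\lambda}=U_\mu^\dagger U_\lambda .
\end{gathered}\tag{12}
\end{equation}
For a fixed vector $\chi$, let $F(t)=-i\int_{t'}^tV(s)\chi\,ds$. Differentiation in $t$ verifies the exact identity
\begin{equation}
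W(t,t')\chi=\chi+F(t)-i\int_{t'}^tW(t,s)V(s)F(s)\,ds .\tag{13}
\end{equation}

We will need the state of the modes when the system passes from $\lambda$ to $\mu$ at a time $s$. For $t\ge s$ it is the coherent state ${\cal D}(t)|0\rangle$, with ${\cal D}(t)=U_\mu(t)R_{\mu\lambda}(s)$. The case $s=0$ describes a system that has had the value $\mu$ from the start. The field commutator gives
\begin{equation}
\begin{gathered}
{\cal D}^\dagger(t)X_\alpha(t){\cal D}(t)=X_\alpha(t)+g\,d_\alpha(t),\\
d_\alpha(t)=-2\mu\,m_\alpha(t)+2(\mu-\lambda)\,[m_\alpha(t)-m_\alpha(t-s)] .
\end{gathered}\tag{14}
\end{equation}
We write $d=\sum_\alpha d_\alpha$.

\section{COHERENT STATE EXPANSION}

In this section we find $\Psi(t_0)$. We split the evolution at $t_1=g^{-5/16}$, a choice that balances the two main error terms below. Up to $t_1$ the important quantity is the first-order amplitude $A=\sum_{\mu\ne\lambda}A_{\mu\lambda}$, where
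\begin{equation}
A_{\mu\lambda}(t)=-i\int_0^t ds\;V_{\mu\lambda}(s)\psi\otimes R_{\mu\lambda}(s)|0\rangle .\tag{15}
\end{equation}

Put $\gamma=g(\mu-\lambda)$ and $\Theta(s)=-2g\gamma\lambda\,m(s)$. Then $R=R_{\mu\lambda}$ satisfies $\dot R=iR\,(\Theta+\gamma X)$. Since $X$ is Gaussian,
\begin{equation}
\langle0|R^\dagger(s)R(s+\tau)|0\rangle=
\exp\Big[\,i\int_s^{s+\tau}\Theta(s')\,ds'
-\gamma^2\int_0^\tau d\tau'\int_0^{\tau'}d\tau''\,{\cal C}(\tau''-\tau')\Big].\tag{16}
\end{equation}
The double integral equals $\sigma^2\tau^2/2+O(\tau^3)$, and $|\dot\Theta|\le Cg^2t_1$ on $[0,t_1]$. For $0\le s\le s+\tau\le t_1$, the expression (16) therefore differs from $\exp[i\Theta(s)\tau-\gamma^2\sigma^2\tau^2/2]$ by at most $Cg^2t_1\tau^2e^{-cg^2\tau^2}$. The system factor $\langle V_{\mu\lambda}(s)\psi|V_{\mu\lambda}(s+\tau)\psi\rangle$ differs from $\|\Pi_\mu S\Pi_\lambda\psi\|^2$ by $O(t_1)$.

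The squared norm of (15) is twice the real part of the product of these factors, integrated over $0\le s\le t$ and $0\le\tau\le t-s$. Each of the two replacements costs $O(t_1^2/g)=O(g^{-13/8})$. Extending the $\tau$ integral to infinity costs $O(g^{-2})$. That integral is then Gaussian, and for $t\le t_1$ we get
\begin{equation}
\|A_{\mu\lambda}(t)\|^2=\|\Pi_\mu S\Pi_\lambda\psi\|^2\,
\frac{\sqrt{2\pi}}{|\gamma|\sigma}\int_0^t ds\;e^{-2g^2\lambda^2m^2(s)/\sigma^2}
+O(g^{-13/8}).\tag{17}
\end{equation}
By (9), the exponent is $-g^2\lambda^2\kappa^2s^4[1+O(t_1^2)]/(2\sigma^2)$. We use $\int_0^\infty e^{-as^4}ds=\Gamma(5/4)\,a^{-1/4}$, and note that the part beyond $t_1$ is negligible because $g^2t_1^4=g^{3/4}$. It follows that $\|A(t)\|\le Cg^{-3/4}$ for $t\le t_1$, and that
\begin{equation}
\begin{gathered}
\|A_{\mu\lambda}(t_1)\|^2=w_{\mu\lambda}\,\|\Pi_\mu S\Pi_\lambda\psi\|^2\,g^{-3/2}+O(g^{-13/8}),\\
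w_{\mu\lambda}=\frac{2^{3/4}\sqrt\pi\;\Gamma(5/4)}{|\mu-\lambda|\,\sqrt{\sigma\kappa|\lambda|}} .
\end{gathered}\tag{18}
\end{equation}

The vacuum component of $A$ is smaller than its norm. By (16) with $s=0$, the matrix $V_{\mu\lambda}(\tau)\langle0|R(\tau)|0\rangle$ differs from $\Pi_\mu S\Pi_\lambda\,e^{-\gamma^2\sigma^2\tau^2/2}$ by at most $C(\tau+g^2\tau^3)e^{-cg^2\tau^2}$. Integration gives
\begin{equation}
\langle0|A(t_1)\rangle=-\frac ig\,G\psi+O(g^{-2}),\qquad
G=\frac1\sigma\sqrt{\frac\pi2}\;\sum_{\mu\ne\lambda}\frac{\Pi_\mu S\,\Pi_\lambda}{|\mu-\lambda|} .\tag{19}
\end{equation}
The matrix $G$ is Hermitian.

We next show that little happens between $t_1$ and $t_0$. Consider $\chi=\phi\otimes R_{\mu\lambda}(s)|0\rangle$, where $\phi=\Pi_\mu\phi$ is a unit vector and $0\le s\le t_1$. Let $t'=t_1$ if $s=0$, and $t'=Mt_1$ otherwise, with $M$ a large constant. By (9), the bracket in (14) is at most $Cs\min(t,1)$. We can thus choose $M$ so that, for all $t\ge t'$,
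\begin{equation}
|d(t)|\ge|\mu|\,m(t),\qquad |\dot d(t)|\le Ct,\qquad |\ddot d(t)|\le C .\tag{20}
\end{equation}

The vector $V(t)\chi$ is a sum over $\nu\ne\mu$ of terms ${\cal R}(t)v(t)$, with ${\cal R}=U_\nu^\dagger{\cal D}$ and $v=V_{\nu\mu}(t)\phi\otimes|0\rangle$. Again $\dot{\cal R}=i{\cal R}(\Theta+\gamma X)$, now with $\gamma=g(\nu-\mu)$ and $\Theta=g\gamma d$. Define ${\cal L}v=\gamma Xv/\Theta-i\partial_t(v/\Theta)$. Then ${\cal R}v=\partial_t[{\cal R}v/(i\Theta)]-{\cal R}{\cal L}v$, and using this twice we obtain
\begin{equation}
\int_{t'}^t{\cal R}v\,d\tau=
\Big[\frac{{\cal R}\,(v-{\cal L}v)}{i\Theta}\Big]_{t'}^{t}
+\int_{t'}^t{\cal R}\,{\cal L}^2v\,d\tau .\tag{21}
\end{equation}

On $[t',t_0]$, (9) and (20) give $|\partial_t^l(1/\Theta)|\le Cg^{-2}t^{-2-l}$ for $l=0,1,2$. The operators $X$ and $\dot X$ act here only on vectors with at most one quantum, where they are bounded. Since also $1/t\le g$, we have $\|{\cal L}^lv\|\le C(gt^2)^{-l}$ for $l=1,2$. The boundary term in (21) is $O(g^{-2}t_1^{-2})$, and the integral is $O(g^{-2}t_1^{-3})$. Identity (13) now yields
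\begin{equation}
\|W(t_0,t')\chi-\chi\|\le Cg^{-2}t_1^{-3}=Cg^{-17/16}.\tag{22}
\end{equation}

It remains to combine the estimates. By (13), $W(t_1,0)\Psi(0)$ equals $\Psi(0)+A(t_1)$ up to $O(t_1g^{-3/4})=O(g^{-17/16})$. The term $\Psi(0)$ is carried from $t_1$ to $t_0$ by (22) with $s=0$. The term $A(t_1)$ changes by $O(t_1g^{-3/4})$ between $t_1$ and $Mt_1$, because $V$ is bounded. After that, (22) applies under the integral in (15). The result is
\begin{equation}
\Psi(t_0)=U_0(t_0)\sum_\mu\chi_\mu+O(g^{-17/16}),\qquad
\chi_\mu=\Pi_\mu\psi\otimes|0\rangle+\sum_{\lambda\ne\mu}A_{\mu\lambda}(t_1).\tag{23}
\end{equation}
Each $\chi_\mu$ is a superposition of the vectors $\chi$ considered above, with total absolute weight at most $1+Ct_1$.

\section{ADIABATIC PROTECTION}

We now follow one such vector for $t\ge t_0$. All estimates will be uniform in $s\in[0,t_1]$. Put $\Pi=\Pi_\mu$, $\Pi^\perp=1-\Pi$ and $\Delta=\Lambda-\mu$. The substitution $\Psi={\cal D}(t)\Phi$ turns (10) into
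\begin{equation}
i\dot\Phi=\big[S+g^2\Delta\,\big(d(t)+X(t)/g\big)\big]\Phi ,\tag{24}
\end{equation}
and $U_0(t_0)\chi$ into $e^{-iS_0t_0}\phi\otimes|0\rangle$. We will construct an approximate solution of (24) that starts close to this vector and has an exponentially small defect.

By (9) and (20), $|d(t)|\ge2d_0$ for $t\ge t_0$, with a constant $d_0>0$. Since $d$ is bounded and analytic in a strip, there is a constant $0<r<\min(1,r_0/2)$ such that $|d(z)|\ge d_0$ on every disk $|z-t|\le r$ with $t\ge t_0$.

The first step is to replace $X$ by a bounded operator. Let $|h|$ be the Euclidean length of the vector $(h_\alpha)$. Let $\zeta(x)$ be the maximum of $|h(z)|$ over $|{\rm Re}\,z-x|\le2$, $|{\rm Im}\,z|\le r$. By the mean value property, $\pi r^2\zeta(x)$ is at most the integral of $|h|$ over $|{\rm Re}\,z-x|\le3$, $|{\rm Im}\,z|\le2r$. Thus (6) implies
\begin{equation}
\int dx\,\zeta(x)<\infty ,\qquad
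\zeta_*=\sup_t\sum_{j\in\mathbb Z}\zeta(j-t)<\infty .\tag{25}
\end{equation}

Let $N_j$ count the quanta of all families in the cell $j\le x<j+1$. Let ${\cal F}_q$ be the subspace on which $N_j\le q$ for every $j$, and let $\tilde X$ be the compression of $X$ to ${\cal F}_q$. It extends analytically to complex times by (4). On the disk about $t$, the contributions of cell $j$ to its creation and annihilation parts each have norm at most $\sqrt q\,\zeta(j-t)$. The compression removes only creation in cells that are already full. For $\Phi$ in ${\cal F}_q$ we therefore have
\begin{equation}
\|(X(t)-\tilde X(t))\Phi\|\le\sqrt{q+1}\;\zeta_*\,2^{-q}\,\sup_j\|2^{N_j}\Phi\| .\tag{26}
\end{equation}
The restriction of $X(t)$ to ${\cal F}_q$ is bounded and norm continuous. Differentiation of the displacement operators, valid on vectors with finitely many quanta, thus extends to all of ${\cal F}_q$.

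Set $Y=\tilde X/g$ and $Y_j=2^{N_j}Y\,2^{-N_j}$, as operators on ${\cal F}_q$. This conjugation doubles the creation part in cell $j$, halves the annihilation part there, and leaves the other cells unchanged. With the choice $q=\lfloor(d_0g/16\zeta_*)^2\rfloor$, we have on the disk about $t$
\begin{equation}
\|Y\|\le d_0/4,\qquad \|Y_j\|\le d_0/4,\qquad \|Y_j-Y\|\le C\,\zeta(j-t).\tag{27}
\end{equation}

The second step is to find the small component $\Pi^\perp\Phi$ that accompanies $\Pi\Phi$. For this step, let $Y$ be \emph{any} analytic function on the disk, with values in the operators on ${\cal F}_q$ and $\|Y\|\le d_0/2$. It need not be Hermitian. Put $Z=d+Y$. On the range of $\Pi^\perp$, the operator $\Delta Z$ has an inverse of norm at most $\eta=2/(d_0\delta)$. Define operators $K_l=\Pi^\perp K_l\Pi$ by $K_0=0$ and
\begin{equation}
K_{l+1}=(g^2\Delta Z)^{-1}\big[\,i\dot K_l+(K_l-\Pi^\perp)\,S\,(\Pi+K_l)\big].\tag{28}
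\end{equation}

Let $L=\lfloor rg^2/4\eta\rfloor$, and let $\|\cdot\|_l$ be the supremum norm on the concentric disk of radius $r[1-l/(L+2)]$. Clearly $\|K_1\|_1\le\eta\|S\|/g^2$. As long as $K_l$ and $K_{l-1}$ have norm at most one on the $l$th disk, Cauchy's estimate for the derivative gives, for $1\le l\le L$,
\begin{equation}
\|K_{l+1}-K_l\|_{l+1}\le\frac{\eta}{g^2}\Big(\frac{L+2}{r}+4\|S\|\Big)\|K_l-K_{l-1}\|_l
\le\frac12\,\|K_l-K_{l-1}\|_l .\tag{29}
\end{equation}
Summing the geometric series shows that $\|K_l\|_l\le2\eta\|S\|/g^2$, which closes the induction. Take $K=K_L$ and $\varepsilon=g^2\Delta Z\,(K_{L+1}-K_L)$. At the center of the disk,
\begin{equation}
\|K(t)\|\le2\eta\|S\|\,g^{-2},\qquad \|\varepsilon(t)\|\le C\,2^{-L}.\tag{30}
\end{equation}
The operator $K(t)$ is a polynomial in $Z(t)^{-1}$ and the derivatives of $Z$ at $t$, with matrix coefficients. We write $K[Y]$ to show its dependence on $Y$.

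Return to $Y=\tilde X/g$, for which $K(t)$ is smooth on $[t_0,\infty)$. Let $u=\Pi u$ solve $i\dot u=\Pi S(\Pi+K)u$, and put $\Phi=(\Pi+K)u$. Taking the $\Pi$ and $\Pi^\perp$ components and using (28), we find
\begin{equation}
\big(i\partial_t-S-g^2\Delta Z\big)\Phi=\varepsilon\,u .\tag{31}
\end{equation}
The operator $S+g^2\Delta Z$ is Hermitian for real $t$, and $\|u\|\le\|\Phi\|\le\sqrt2\,\|u\|$. Hence $\ln\|\Phi\|$ grows at a rate of at most $C2^{-L}$. The propagator ${\cal G}(t,t')$ of the equation for $u$ therefore has norm at most $2$ for $t_0\le t'\le t\le2^{L/2}$. We restrict the time to this range and choose $u(t_0)=e^{-iS_0t_0}\phi\otimes|0\rangle$.

The third step is to show that this solution hardly reaches the cutoff. The form of (28) implies $2^{N_j}K[Y]\,2^{-N_j}=K[Y_j]$. To compare $K[Y_j]$ with $K[Y]$, consider $Y+\theta(Y_j-Y)$ on the disk about $t$. By (27), its norm is at most $d_0/2$ for all complex $\theta$ within a distance $c/\zeta(j-t)$ of the segment $[0,1]$. The corresponding $K(t)$ is analytic in $\theta$ and obeys (30). Cauchy's estimate in $\theta$ gives
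\begin{equation}
\|K[Y_j](t)-K[Y](t)\|\le Cg^{-2}\,\zeta(j-t).\tag{32}
\end{equation}

By (25), the right side is integrable over all times, uniformly in $j$. Physically, each cell passes the system only once. The propagator $2^{N_j}{\cal G}\,2^{-N_j}$ has the generator $\Pi S(\Pi+K[Y_j])$. Duhamel's formula and Gronwall's inequality then bound its norm by $2\exp(Cg^{-2}\int\zeta\,dx)\le3$. Since $2^{N_j}|0\rangle=|0\rangle$, we conclude that
\begin{equation}
\sup_j\|2^{N_j}\Phi(t)\|\le6 .\tag{33}
\end{equation}
Together with (26), (30) and (31), this bounds the defect in the equation without cutoff:
\begin{equation}
\big\|\big[i\partial_t-S-g^2\Delta\,(d+X/g)\big]\Phi\big\|
\le C\big(2^{-L}+g^2\,2^{-q}\big).\tag{34}
\end{equation}

The bound (33) also controls the fluctuations of each field. Write $X_\alpha(t)=\sum_jX_{\alpha j}$, where the terms belong to different cells and commute. Expand $X_{\alpha j}^l$ into $2^l$ products of creation and annihilation operators, and use $(N+1)\cdots(N+l)\le l^l\,2^{N+l}$. This gives $\|X_{\alpha j}^l\Phi\|\le6\,[\sqrt{8l}\,\zeta(j-t)]^l$. Minkowski's inequality in $L^{2l}$ of the joint spectral measure then gives $\|X_\alpha^l\Phi\|\le6\,(\sqrt{8l}\,\zeta_*)^l$. For any fixed $\xi>0$, Markov's inequality yields
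\begin{equation}
\big\|\,{\bf 1}\big(|X_\alpha(t)|\ge\xi g\big)\,\Phi(t)\big\|\le6\cdot2^{-l},\qquad
l=\lfloor\xi^2g^2/32\zeta_*^2\rfloor ,\tag{35}
\end{equation}
where ${\bf 1}(\cdot)$ is a spectral projection. The integers $L$, $q$ and $l$ all grow in proportion to $g^2$.

\section{POINTER READINGS, AND DISCUSSION}

To read pointer $\alpha$ at a time $t\ge t_0$, one measures
\begin{equation}
-\,\frac{X_\alpha(t)}{2g\,m_\alpha(t)}\tag{36}
\end{equation}
and rounds to the nearest eigenvalue of $\Lambda$, with any fixed rule for ties. Let $E^\alpha_\mu(t)$ be the projection for the reading $\mu$. By (14), conjugation with ${\cal D}$ adds $\mu+O(t_1)$ to (36). In the displaced frame, a reading other than $\mu$ thus requires $|X_\alpha|\ge\xi g$, where $\xi=\frac12\delta\,\inf_{\alpha,\,t\ge t_0}m_\alpha(t)>0$.

We now set
$$t_*=\exp(cg^2),$$
with $c>0$ so small that $t_*\le2^{L/2}$ and the right sides of (34) and (35) are below $t_*^{-4}$. By unitarity and (34), the exact solution of (10) that equals ${\cal D}\Phi$ at $t_0$ stays within $t_*^{-3}$ of ${\cal D}\Phi$ until $t_*$. By (30) and the equation for $u$, we also have $\|\Pi^\perp\Phi\|\le Cg^{-2}$ and $\|\Phi(t)-e^{-iS_0t}\phi\otimes|0\rangle\|\le Ct/g^2$.

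Let $\Psi_\mu(t)$ be the superposition of these exact solutions with the weights that occur in $\chi_\mu$. The construction is linear in $\phi$ and continuous in $s$, so the superposition is well defined. For $t_0\le t\le t_*$,
\begin{equation}
\begin{gathered}
\|(1-E^\alpha_\mu(t))\Psi_\mu(t)\|\le Ct_*^{-3},\qquad
\|(1-\Pi_\mu)\Psi_\mu(t)\|\le Cg^{-2},\\
\|\Psi_\mu(t)-U_0(t)\chi_\mu\|\le Ct/g^2,\qquad
\Big\|\Psi(t)-\sum_\mu\Psi_\mu(t)\Big\|\le Cg^{-17/16}.
\end{gathered}\tag{37}
\end{equation}
The last bound follows from (23), because its left side does not depend on $t$. The norm of $\Psi_\mu$ is also constant and can be evaluated at $t_0$. Consequently,
\begin{equation}
\begin{gathered}
E^\alpha_\mu\Psi=\Psi_\mu+O(g^{-17/16}),\qquad
\Pi_\mu\Psi=\Psi_\mu+O(g^{-17/16}),\\
\|\Psi_\mu\|=\|\chi_\mu\|+O(g^{-2}).
\end{gathered}\tag{38}
\end{equation}
The main results, (39)--(43), follow from these estimates. \emph{They hold for every $S$, every $\Lambda$ without a zero eigenvalue and all modes satisfying (6), for sufficiently large $g$, uniformly for $t_0\le t\le\exp(cg^2)$.}

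We begin with the statistics of one reading. Put $\rho_g=e^{-iG/g}\rho\,e^{iG/g}$, with $G$ from (19). By (18) and (19), the trace of $|\chi_\mu\rangle\langle\chi_\mu|$ over the modes is $\Pi_\mu\rho_g\Pi_\mu+O(g^{-3/2})$. Therefore
\begin{equation}
{\rm Prob}(\mu)={\rm Tr}\,(\Pi_\mu\rho)-\frac ig\,{\rm Tr}\,\big(\rho\,[\Pi_\mu,G]\big)+O(g^{-17/16}).\tag{39}
\end{equation}
If $[S,\Lambda]\ne0$, the second term is nonzero for some $\rho$ and $\mu$. The Born rule is then approached at exactly the rate $1/g$. This leading error can be cancelled by rotating the system with $e^{iG/g}$ before the measurement.

The unnormalized state of the system that accompanies the reading $\mu$ is the trace of $E^\alpha_\mu|\Psi\rangle\langle\Psi|E^\alpha_\mu$ over the modes. By (37) and (38), it is
\begin{equation}
\rho_\mu(t)=e^{-iS_0t}\,\Pi_\mu\rho_g\Pi_\mu\,e^{iS_0t}+O\big(g^{-17/16}+t/g^2\big).\tag{40}
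\end{equation}
For a nondegenerate eigenvalue the term $t/g^2$ can be omitted. Indeed, the second bound in (37) then fixes the state, and (39) fixes its weight. Summing (40) over $\mu$ and letting $g\to\infty$ at fixed $t$ recovers the limit of Marcantoni and Merkli\cite{7} for the present class of models.

Next let the system start in an eigenstate, $\Lambda\psi=\lambda\psi$. For $\mu\ne\lambda$ we have $\chi_\mu=A_{\mu\lambda}(t_1)$. Squaring in (38) produces a cross term $O(g^{-3/4}g^{-17/16})$, which is smaller than the error in (18). Hence
\begin{equation}
{\rm Prob}(\lambda\to\mu)=
\frac{2^{3/4}\sqrt\pi\;\Gamma(5/4)\;\|\Pi_\mu S\psi\|^2}{|\mu-\lambda|\,\sqrt{\sigma\kappa|\lambda|}}\;g^{-3/2}
+O(g^{-13/8}).\tag{41}
\end{equation}
This formula gives both the probability that a pointer reads $\mu$ and the probability that the system has the value $\mu$. Its leading term does not depend on $t$.

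Now let the projective measurements $\{E^\alpha_\mu\}$ be made up to $t_*$ times, on any of the pointers and at any chosen times in $[t_0,t_*]$. Let them be followed, in the same interval, by a direct measurement of $\Lambda$. Consider first the branch $\Psi_\mu$, in the Heisenberg picture. By (37), the first $k-1$ projections onto the reading $\mu$ change it by at most $C(k-1)t_*^{-3}$. The amplitude for the first different reading to occur at step $k$ is thus at most $Ckt_*^{-3}$. These squared amplitudes sum to $O(t_*^{-3})$, and the final measurement adds $O(g^{-4})$. The map from a vector to the list of its projected histories is an isometry, so the remainder in the last bound of (37) is counted only once. We obtain
\begin{equation}
{\rm Prob}(\text{the results are not all equal})=O(g^{-17/8}).\tag{42}
\end{equation}
This is of smaller order than (41). When the device records the wrong eigenvalue, it almost always leaves the system with that value and keeps the wrong record as well.

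We can also return to the joint state of the system and the pointers. By (18) and (37), $\Psi(t)$ differs from $U_0(t)\Psi(0)$ by $O(g^{-3/4}+t/g^2)$. In the latter state, tracing out the bath multiplies the $(\lambda,\lambda')$ block by a factor of modulus $\exp[-2g^2(\lambda-\lambda')^2\Gamma_B(t)]$. Here
$$\Gamma_B(t)=\int_0^\infty d\omega\,\omega^{-2}J_B(\omega)\sin^2(\omega t/2)\coth(\beta_B\omega/2)$$
is the known decoherence function,\cite{1} which also follows from (11). It is bounded below for $t\ge t_0$, by the argument used for $m_\alpha$. Thus, in trace norm,
\begin{equation}
\rho_{SP}(t)=\sum_\lambda e^{-iS_0t}\,\Pi_\lambda\rho\,\Pi_\lambda\,e^{iS_0t}\otimes\varrho_\lambda(t)
+O\big(g^{-3/4}+t/g^2\big),\tag{43}
\end{equation}
where $\varrho_\lambda(t)$ is the thermal state of the pointers displaced by (11). For nondegenerate $\Lambda$ the sum is the mixture found by Privman and Mozyrsky. Their condition that $t$ be short on the time scale of $S$ is replaced by $t=o(g^2)$ for this full state, and by $t\le\exp(cg^2)$ for the readings.

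As an example, take a two-level system with $\lambda=\pm1$ and off-diagonal element $S_{+-}$. Let the modes be Ohmic and at zero temperature, with $\Omega=\sum_\alpha\Omega_\alpha$ in (7). Then $\sigma^2=\Omega\omega_D^2$ and $\kappa=2\Omega\omega_D^3$, and the leading term of (41) is
\begin{equation}
2^{-3/4}\sqrt\pi\;\Gamma(5/4)\;\frac{|S_{+-}|^2}{\omega_D^2}\;(g^2\Omega)^{-3/4}.\tag{44}
\end{equation}

We finally check that a zero eigenvalue has to be excluded. Suppose $\Lambda\psi=0$ and $V\psi\ne0$. Then $\Theta=0$ in (16). For small fixed $t$, the calculation that led to (17) gives $\|A(t)\|^2=g^{-1}[at+O(t^2)]+O(g^{-2})$, with $a>0$. The last term of (13) has norm at most $t\|V\|\sup_{s\le t}\|A(s)\|$. The probability of leaving the eigenspace is therefore at least $ct/g$ for large $g$, and the $g^{-3/2}$ law fails. The infinite-coupling limit does not reveal this difference between eigenvalues.

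In summary, the bath-and-pointer device measures $\Lambda$ in the presence of any fixed system Hamiltonian, with the leading errors (39) and (41). These errors are made while the record forms. For an exponentially long time afterwards, the probabilities change only at higher order.

The results have several limitations. Our conditions on the modes are stronger than those needed for the limit alone,\cite{7} and the error laws refer to the Hamiltonian (1), with sudden switching and no counterterm. We have not optimized the constant $c$ or the remainder exponents. The lifetime estimate is a lower bound only. Activated golden-rule rates\cite{10,12} suggest that at positive temperature the record is lost within a time $\exp(Cg^2)$, but we have not proved this.

\end{document}
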